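\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}\newcommand{\C}{\mathbb{C}}
\newcommand{\BA}{\mathbf{A}}\newcommand{\BB}{\mathbf{B}}\newcommand{\BC}{\mathbf{C}}
\newcommand{\BD}{\mathbf{D}}\newcommand{\BF}{\mathbf{F}}\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}\newcommand{\BI}{\mathbf{I}}\newcommand{\BJ}{\mathbf{J}}
\newcommand{\BK}{\mathbf{K}}\newcommand{\BN}{\mathbf{N}}\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}\newcommand{\BR}{\mathbf{R}}\newcommand{\BS}{\mathbf{S}}
\newcommand{\BT}{\mathbf{T}}\newcommand{\BU}{\mathbf{U}}\newcommand{\BV}{\mathbf{V}}
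\newcommand{\BW}{\mathbf{W}}\newcommand{\BX}{\mathbf{X}}\newcommand{\BY}{\mathbf{Y}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\Ba}{\mathbf{a}}\newcommand{\Bb}{\mathbf{b}}\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bh}{\mathbf{h}}\newcommand{\Bs}{\mathbf{s}}\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}\newcommand{\Bw}{\mathbf{w}}\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Th}{\boldsymbol{\Theta}}\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\Om}{\boldsymbol{\Omega}}\newcommand{\Ph}{\boldsymbol{\Phi}}
\newcommand{\Ga}{\boldsymbol{\Gamma}}\newcommand{\De}{\boldsymbol{\Delta}}
\newcommand{\BXi}{\boldsymbol{\Xi}}\newcommand{\BPi}{\boldsymbol{\Pi}}
\newcommand{\BPsi}{\boldsymbol{\Psi}}\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bxi}{\boldsymbol{\xi}}\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bbe}{\boldsymbol{\beta}}\newcommand{\bpi}{\boldsymbol{\pi}}
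\newcommand{\bph}{\boldsymbol{\varphi}}\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\sP}{\mathsf{P}}\newcommand{\sV}{\mathsf{V}}\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}\newcommand{\sD}{\mathsf{D}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\BO}{\mathcal{O}}
\newcommand{\fs}{\mathrm{fs}}
\allowdisplaybreaks

\title{SINR of Decentralized LMMSE Receivers\\ for Arbitrary Antenna Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In decentralized baseband processing, the $N$ antennas of a base station are split into $K$ clusters. Each cluster applies a linear minimum mean-square error (LMMSE) receiver, and a central unit fuses the outputs linearly. Zhuang \textit{et al.} found deterministic equivalents of the signal-to-interference-and-noise ratio (SINR) of three fusion schemes, with imperfect channel state information and general spatial correlation, when $K$ is fixed and all clusters are large. We remove the restriction on the partition. For all three schemes, every $K$ from $1$ to $N$, and arbitrary cluster sizes, we construct a deterministic equivalent, prove almost sure convergence, and bound the error of the mean by $\BO(N^{-1})$. Singular correlation matrices are allowed, except when the effective noise vanishes. We then show that the earlier formulas stay valid whenever $K=o(N)$, and that this range is sharp. For independent and identically distributed channels with optimal fusion, the SINR is not monotone in $K$. In the mean, $K$ clusters of $n$ antennas perform like $n$ clusters of $K$ antennas up to $\BO(N^{-1})$, and the worst partition has about $\sqrt N$ clusters.
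\end{abstract}

\section{Introduction}
A massive multiple-input multiple-output (MIMO) receiver that gathers all baseband samples in one processor needs a large interconnect and must invert large matrices. Feedforward decentralized baseband processing (DBP) reduces both costs. The array is divided into clusters, each cluster estimates the transmitted symbol from its own samples, and a central unit (CU) forms a weighted sum of these estimates. The number and the sizes of the clusters are the basic design parameters.

For centralized LMMSE reception, the large-system SINR goes back to Tse and Hanly \cite{TH}. Second-order results appear in \cite{KKHN}, user-specific correlation is treated in \cite{WCDS,HBD}, and noncentral channels in \cite{ZZXS}. For DBP, Jeon \textit{et al.} \cite{JLCS} analyzed uncorrelated channels with perfect channel state information (CSI). The closest work to ours is that of Zhuang \textit{et al.} \cite{ZZXSE}, who allowed imperfect CSI and correlation within and between clusters. They introduced linear fusion with optimal, suboptimal, and constant coefficients (LFOC, LFSC, and LFCC). Their Theorem~1 gives an almost sure deterministic equivalent for each scheme, with an $\BO(N^{-1})$ error in the mean.

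Both \cite{JLCS} and \cite{ZZXSE} keep $K$ fixed and give each cluster a positive fraction of the antennas. This excludes arrays built from many small modules, and the exclusion matters. The formula of \cite{ZZXSE} for equal clusters decreases in $K$ towards the SINR of maximum ratio combining (MRC). Yet for $K=N$, optimal fusion is the centralized receiver. We know of no analysis that covers the range between these extremes. The difficulty is that the CU then inverts a matrix of growing size, obtained by compressing the interference covariance to a subspace that depends on the same interferers.

This paper treats every partition. Its contributions are as follows.
\begin{itemize}
\item[1)] We obtain deterministic equivalents for LFOC, LFSC, and LFCC, with almost sure convergence and an $\BO(N^{-1})$ error in the mean, uniformly over partitions. Our hypotheses are implied by those of \cite[Theorem~1]{ZZXSE}.
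\item[2)] We extend the formulas of \cite{ZZXSE} to all partitions with $K=o(N)$. For LFCC they hold for every $K$.
\item[3)] For independent and identically distributed (i.i.d.) channels, we reduce the result to one scalar equation. It shows that the condition $K=o(N)$ is necessary, that the number and the size of the clusters play symmetric roles, and that the worst partition has $K\sim\sqrt N$.
\end{itemize}

The proof writes the local receivers and the fusion step together as one saddle-point resolvent. It then shows that the associated fixed-point map preserves the order of positive definite matrices. Several tools are borrowed. Linearization of rational matrix expressions is standard \cite{HMS}. The use of the Poincar\'e inequality follows \cite{HKLNP}. Uniqueness by monotonicity and scaling is due to Yates \cite{Yates}, and related stability arguments for resolvents appear in \cite{Louart}. The gain of integrability in Appendix~\ref{app:cor1} is the device of Meyers \cite{Meyers}.

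Section~\ref{sec:model} gives the model, and Section~\ref{sec:fusion} recalls the fusion schemes. Section~\ref{sec:main} states the results, Section~\ref{sec:num} evaluates them in an example, and Section~\ref{sec:con} concludes. Proofs are in the appendices.

\textit{Notations:} We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_{\rm tr}$, and $\|\cdot\|_\infty$ for the spectral (or Euclidean), Frobenius, trace, and maximum row-sum norms. The symbol $\preceq$ is the order of Hermitian matrices. The $(k,l)$ cluster block of $\BX$ is $[\BX]_{[k,l]}$, and $\BI_{[k]}$ is the coordinate projection onto cluster $k$. Positive constants $c,C$ may change from line to line and depend only on the constant $\kappa$ of Section~\ref{sec:main}. The same holds for the constants in $\lesssim$, $\asymp$, and $\BO(\cdot)$. For Hermitian matrices, $\lesssim$ and $\asymp$ refer to the order $\preceq$. A dot denotes the derivative in the parameter $t$. Sums over $j$ run from $1$ to $M$ unless stated otherwise.

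\section{System Model}\label{sec:model}
\subsection{Signal Model}
We use the model of \cite{ZZXSE}. Users $0,\dots,M$ send independent $\mathcal{CN}(0,1)$ symbols $x_j$, and the base station receives $\sum_{j=0}^M\Bh_jx_j+\mathbf n$ with $\mathbf n\sim\mathcal{CN}(0,\sigma^2\BI_N)$. Cluster $k\in\{1,\dots,K\}$ has $N_k\ge1$ antennas, and $\sum_kN_k=N$. A subscript $k$ on a vector selects its part in cluster $k$. User $0$ is the desired user.

\subsection{Channel Model}
The channels $\Bh_j\sim\mathcal{CN}(0,\BR_j)$ are independent. During training, cluster $k$ observes $\Bh_{jk}$ in independent white Gaussian noise of variance $\widetilde\sigma_k^2\ge0$ and computes the conditional mean $\widehat\Bh_{jk}$. The stacked estimate $\widehat\Bh_j$ has covariance
\[
\Ph_j=\BD_{T,j}(\BR_j+\BD_{\widetilde\sigma})\BD_{T,j}.
\]
Here $\BD_{\widetilde\sigma}=\diag(\widetilde\sigma_k^2\BI_{N_k})$, and $\BD_{T,j}$ is block diagonal with blocks $[\BR_j]_{[k,k]}([\BR_j]_{[k,k]}+\widetilde\sigma_k^2\BI)^{-1}$, read as $\BI$ if $\widetilde\sigma_k=0$. Put
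\[
\widetilde\Bh_j=\E[\Bh_j|\widehat\Bh_j],\qquad \BW=\sum_{j=0}^M\Cov(\Bh_j-\widetilde\Bh_j),\qquad
\BD_W=\diag\Big(\sum_{j=0}^M\Cov(\Bh_{jk}-\widehat\Bh_{jk})\Big).
\]
These definitions need no inverse of $\BR_j$. They give
\begin{equation}\label{eq:basic}
\E\,\widetilde\Bh_{jk}\widehat\Bh_{jk}^H=[\Ph_j]_{[k,k]},\qquad [\BD_W]_{[k,k]}\succeq[\BW]_{[k,k]},\qquad \Cov(\widetilde\Bh_j)\preceq\BR_j,\qquad \|\Ph_j\|\le2\|\BR_j\|.
\end{equation}

\subsection{SINR}
We normalize the channels and set
\[
\Ba_j=\widehat\Bh_j/\sqrt M,\quad \Bb_j=\widetilde\Bh_j/\sqrt M,\quad
\BA_j=\diag(\Ba_{j1},\dots,\Ba_{jK})\in\C^{N\times K},\quad \BB_j=[\Ba_j,\Bb_j]\in\C^{N\times2}.
\]
For $t\in[0,1]$, let
\[
\Om_t=\diag(1-t,t),\qquad \BC_t=\frac{(1-t)\BD_W+t\BW+\sigma^2\BI}{M},\qquad \La_t=\BC_t+\sum_j\BB_j\Om_t\BB_j^H .
\]
Thus $\La_1$ is the normalized interference-plus-noise covariance given all estimates, and $\La_0$ is its surrogate built from local statistics. The SINR of a combiner $\Bw$, as defined in \cite{ZZXSE}, is
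\begin{equation}\label{eq:sinr}
\gamma(\Bw)=\frac{|\Bw^H\Bb_0|^2}{\Bw^H\La_1\Bw}.
\end{equation}

\section{Decentralized LMMSE Receiver and Linear Fusion}\label{sec:fusion}
\subsection{Decentralized LMMSE Receiver}
Cluster $k$ uses $\mathbf r_k=(\sum_{j=0}^M\widehat\Bh_{jk}\widehat\Bh_{jk}^H+N_k\BZ_k+N_k\rho_k\BI)^{-1}\widehat\Bh_{0k}$, where $\BZ_k\succeq0$ and $\rho_k$ are design parameters. Define the block diagonal matrices
\[
\BS=\diag\Big(\frac{N_k}{M}(\BZ_k+\rho_k\BI)\Big),\qquad \BQ=\diag(\BQ_k)=\Big(\BS+\sum_j\BA_j\BA_j^H\Big)^{-1}.
\]
The local mean-square error is minimized by $\BS=\BC_0$. By the matrix inversion lemma, $\sqrt M\,\mathbf r_k=\BQ_k\Ba_{0k}/(1+q_k)$ with $q_k=\Ba_{0k}^H\BQ_k\Ba_{0k}$. Linear fusion therefore selects a combiner in $\BQ\cU$, where $\cU$ is the column space of $\BA_0$.

\subsection{The Three Fusion Schemes}
Let the columns of $\BU$ be an orthonormal basis of $\cU$. For $\BX\succ0$ and block diagonal $\Th\succ0$, define
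\begin{equation}\label{eq:PVF}
\BP(\BX,\Th)=\Th\BU(\BU^H\Th\BX\Th\BU)^{-1}\BU^H\Th,\qquad \BV=(\BI-\BP\BX)\Th,\qquad \BF=\BV^H\BX\BV .
\end{equation}
The matrix $\BP\BX$ is the projection onto $\Th\cU$ that is orthogonal for the inner product defined by $\BX$. In particular, $\BP\BX\BP=\BP$ and $0\preceq\BF\preceq\Th\BX\Th$. We also use \eqref{eq:PVF} with $\cU$ replaced by $\{0\}$, in which case $\BP=0$.

Write $\BP_t=\BP(\La_t,\BQ)$. Up to scalar factors, the combiners of \cite{ZZXSE} are
\begin{equation}\label{eq:w}
\Bw^{\rm lfoc}=\BP_1\Bb_0,\qquad \Bw^{\rm lfsc}=\BP_0\Ba_0,\qquad \Bw^{\rm lfcc}=\BQ\By,\quad \By_k=\frac{\alpha_k^*\Ba_{0k}}{1+q_k}.
\end{equation}
The first maximizes \eqref{eq:sinr} over $\BQ\cU$. The second does the same with $(\La_0,\Ba_0)$ in place of $(\La_1,\Bb_0)$. The third uses deterministic weights $\boldsymbol\alpha=[\alpha_1,\dots,\alpha_K]\ne0$. We write $\gamma^{\fs}=\gamma(\Bw^{\fs})$ for $\fs\in\{\rm lfoc,lfsc,lfcc\}$.

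\section{Asymptotic SINR Analysis}\label{sec:main}
Fix $\kappa>1$ and let $N\to\infty$. The partition and all other parameters may depend on $N$, subject to the following assumptions.

\smallskip\noindent\textbf{Assumption A.1.} $\kappa^{-1}\le N/M\le\kappa$.

\smallskip\noindent\textbf{Assumption A.2.} $\|\BR_j\|\le\kappa$ for $0\le j\le M$, $0<\sigma^2\le\kappa M$, $\kappa^{-1}\BI\preceq\BS\preceq\kappa\BI$, and $\Tr[\Ph_0]_{[k,k]}\ge N_k/\kappa$ for all $k$.

\smallskip\noindent\textbf{Assumption A.3.} At least one of the following holds:
\begin{itemize}
\item[(a)] $\BW+\sigma^2\BI\succeq\kappa^{-1}M\BI$;
\item[(b)] $\BR_j\succeq\kappa^{-1}\BI$ for $0\le j\le M$, $\widetilde\sigma_k^2\le\kappa$ for all $k$, and $K\le(1-\kappa^{-1})M$.
\end{itemize}

Condition (a) allows every partition and singular $\BR_j$. It holds if $\sigma^2\asymp M$, which is the usual scaling with bounded total received SNR. It also holds for any $\sigma^2$ if the $\widetilde\sigma_k^2$ and the eigenvalues of the $\BR_j$ are bounded below.

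Condition (b) covers vanishing effective noise, such as perfect CSI with fixed $\sigma^2$. Some limit on $K$ is then unavoidable: for $\BR_j=\BI$ and $K=N=2M$, the SINR has order $N$ and fluctuations of order $\sqrt N$. The hypotheses of \cite[Theorem~1]{ZZXSE}, with $\sigma^2$, $\widetilde\sigma_k^2$, and $\rho_k$ fixed, imply A.1, A.2, and A.3(b).

We now define the approximations. The expectations in \eqref{eq:theta}--\eqref{eq:T} are over the interferers only, and are explicit linear functions of their second moments. The local receivers are described by the usual equation \cite{WCDS} for a block diagonal matrix $\Th=\diag(\Th_k)$:
\begin{equation}\label{eq:theta}
\Th^{-1}=\BS+\sum_j\E\,\BA_j\BXi_j\BA_j^H,\qquad \BXi_j=\diag\Big(\frac1{1+\delta_{jk}}\Big),\qquad \delta_{jk}=\frac{\Tr[\Ph_j]_{[k,k]}\Th_k}{M}.
\end{equation}
For $\BX\succ0$, evaluate \eqref{eq:PVF} at $(\BX,\Th)$ and put
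\begin{equation}\label{eq:mom}
\begin{gathered}
\sP_j=\E\,\BB_j^H\BP\BB_j,\qquad \sV_j=\E\,\BB_j^H\BV\BA_j,\qquad \sF_j=\E\,\BA_j^H\BF\BA_j,\\
\sL_j=\Om_t(\BI_2+\sP_j\Om_t)^{-1},\qquad \check\BB_j=\BB_j-\BA_j\BXi_j\sV_j^H .
\end{gathered}
\end{equation}
The fusion step is described by the map
\begin{equation}\label{eq:T}
\cT_t(\BX)=\BC_t+\sum_j\E\big[\check\BB_j\sL_j\check\BB_j^H+\BA_j\BXi_j\sF_j\BXi_j\BA_j^H\big].
\end{equation}

\begin{proposition}\label{prop}
Equation \eqref{eq:theta} has a unique positive definite solution. For each $t\in[0,1]$, the map $\cT_t$ has a unique positive definite fixed point $\overline\La_t$. It is the limit of the iterates of $\cT_t$ started at $\BC_t$, and it is smooth in $t$.
\end{proposition}
\textit{Proof:} See Appendix~\ref{app:prop}. \qed

Let $\overline\BP_t=\BP(\overline\La_t,\Th)$, and let $\overline\La_t^{\,0}$ be the fixed point obtained when $\cU$ is replaced by $\{0\}$. Put $\overline\By_k=\alpha_k^*\Ba_{0k}/(1+\Ba_{0k}^H\Th_k\Ba_{0k})$ and
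\begin{equation}\label{eq:hat}
\widehat\gamma^{\rm lfoc}=\Bb_0^H\overline\BP_1\Bb_0,\qquad
\widehat\gamma^{\rm lfsc}=\frac{|\Bb_0^H\overline\BP_0\Ba_0|^2}{\Ba_0^H(\overline\BP_0-\dot{\overline\BP}_0)\Ba_0},\qquad
\widehat\gamma^{\rm lfcc}=\frac{|\Bb_0^H\Th\overline\By|^2}{\overline\By^H\Th\overline\La_1^{\,0}\Th\overline\By}.
\end{equation}
These are functions of $\widehat\Bh_0$ and the channel statistics alone. The deterministic equivalents are their averages $\overline\gamma^{\fs}=\E\,\widehat\gamma^{\fs}$.

\begin{theorem}\label{thm}
Assume A.1--A.3 and let $\fs\in\{\rm lfoc,lfsc,lfcc\}$. Uniformly over all antenna partitions, and for every fixed $p\ge1$,
\begin{equation}\label{eq:main1}
\E\,\gamma^{\fs}=\overline\gamma^{\fs}+\BO(N^{-1}),\qquad \E|\gamma^{\fs}-\widehat\gamma^{\fs}|^p\le C_pN^{-p/2}
\end{equation}
for large $N$. Along any sequence of partitions,
\begin{equation}\label{eq:main2}
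\gamma^{\fs}-\overline\gamma^{\fs}\xrightarrow{a.s.}0 .
\end{equation}
For LFCC, \eqref{eq:main2} is asserted for weights with
\begin{equation}\label{eq:spread}
\sum_kN_k|\alpha_k|^2\ge\kappa^{-1}N\max_k|\alpha_k|^2 .
\end{equation}
\end{theorem}
\textit{Proof:} See Appendix~\ref{app:thm}. \qed

\begin{remark}
Condition \eqref{eq:spread} holds for equal weights. It holds for all weights when every $N_k\ge N/\kappa$, as in \cite{ZZXSE}.
\end{remark}
\begin{remark}
The average over $\widehat\Bh_0$ appears because the direction of $\widehat\Bh_{0k}$ stays random in a small cluster. By the theorem, a single draw of $\widehat\Bh_0$ evaluates $\overline\gamma^{\fs}$ up to $o(1)$. The corollaries below carry out the average explicitly in two settings.
\end{remark}
\begin{remark}
For $K=N$ we have $\BP=\BX^{-1}$ and $\BV=\BF=0$. The equation $\BX=\cT_1(\BX)$ then becomes the centralized equation of \cite{WCDS,HBD}.
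\end{remark}

We next compare with \cite{ZZXSE}. When $\cU$ is replaced by $\{0\}$, the equation $\BX=\cT_t(\BX)$ is linear and separates over the blocks $[\BX]_{[k,l]}$. Define
\[
\Bv=[\delta_{01},\dots,\delta_{0K}]^T,\qquad \De_t=\E\,\BA_0^H\Th\overline\La_t^{\,0}\Th\BA_0,
\]
with $\delta_{0k}$ as in \eqref{eq:theta}. Solving the linear equation for the $M$ numbers $[\sF_j]_{k,l}$ gives $\De_1=\De$ and $\De_0=\De_I$ in the notation of \cite[Theorem~1]{ZZXSE}. The three formulas of that theorem are therefore
\begin{equation}\label{eq:fix}
\gamma_{\rm fix}^{\fs}=\frac{|\Bv^T\bbe|^2}{\bbe^H\De_1\bbe},\qquad
\bbe^{\rm lfoc}=\De_1^{-1}\Bv,\quad \bbe^{\rm lfsc}=\De_0^{-1}\Bv,\quad \bbe^{\rm lfcc}=(\BI+\diag\Bv)^{-1}\boldsymbol\alpha^H .
\end{equation}

\begin{corollary}\label{cor:small}
Assume A.1--A.3. If $K/N\to0$, then $\gamma^{\fs}-\gamma^{\fs}_{\rm fix}\to0$ almost surely for LFOC and LFSC, whatever the cluster sizes. For LFCC with \eqref{eq:spread}, this holds with no condition on $K$.
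\end{corollary}
\textit{Proof:} See Appendix~\ref{app:cor1}. \qed

\subsection{Special Case Study: I.I.D. Channels}
Assume A.1, and let $\BR_j=\BI$, $\widetilde\sigma_k^2=\widetilde\sigma^2\le\kappa$, $\sigma^2>0$, and $\BS=\BC_0$. Suppose that the effective noise level
\[
\nu=\frac{(1+\widetilde\sigma^2)\sigma^2+(M+1)\widetilde\sigma^2}{M}
\]
lies in $[\kappa^{-1},\kappa]$. LFOC and LFSC coincide here, and we write $\gamma$ for their SINR. For $x\in[0,1]$, let $g(x)$ be the positive root of
\begin{equation}\label{eq:g}
g\Big(\nu+\frac1{1+xg}\Big)=\frac NM .
\end{equation}
The function $g$ increases from the MRC value $g(0)$ to the centralized value $g(1)$ of \cite{TH}. Put $\delta_k=\frac{N_k}{N}g(\frac{N_k}N)$ and $d_k=(1+\delta_k)^{-2}$.

\subsubsection{SINR Approximation}
In this case the matrix equation reduces to a scalar one.
\begin{corollary}\label{cor:iid}
The system
\begin{equation}\label{eq:iid}
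\gamma_k=\delta_k\,\frac{\nu+d_k}{\nu+d_k/(1+e)},\qquad e=\sum_k\frac{\gamma_k}{N_k}
\end{equation}
has a unique solution with $e>0$. For every partition, $\gamma-\sum_k\gamma_k\to0$ almost surely and $\E\gamma=\sum_k\gamma_k+\BO(N^{-1})$. Moreover, $\gamma^{\rm lfoc}_{\rm fix}=\sum_k\delta_k$ and
\[
\sum_k\gamma_k-\gamma^{\rm lfoc}_{\rm fix}\asymp K/N .
\]
\end{corollary}
\textit{Proof:} See Appendix~\ref{app:iid}. \qed

\begin{remark}
In this model, the formula of \cite{ZZXSE} is asymptotically exact if and only if $K=o(N)$. Its error in the mean is $\BO(N^{-1})$ if and only if $K$ is bounded. So Corollary~\ref{cor:small} is sharp.
\end{remark}

\subsubsection{Number of Clusters}
Equal clusters have a closed form.
\begin{corollary}\label{cor:dual}
For $K$ clusters of $n$ antennas each, uniformly over all factorizations $N=Kn$,
\begin{equation}\label{eq:dual}
\E\gamma=g\Big(\frac{K+n-1}{N}\Big)+\BO(N^{-1}).
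\end{equation}
\end{corollary}
\textit{Proof:} See Appendix~\ref{app:iid}. \qed

\begin{remark}
The formula of \cite{ZZXSE} equals $g(1/K)$ here, and it decreases in $K$ as proved there. The right side of \eqref{eq:dual} is instead symmetric in $K$ and $n$. Interference suppression moves from the clusters to the CU as $K$ grows.
\end{remark}

\subsubsection{Antenna Partitioning Strategy}
The $\BO(N^{-1})$ accuracy is enough to locate the worst partition.
\begin{corollary}\label{cor:worst}
The minimum of $\E\gamma$ over all partitions is
\[
g(0)+\frac{2g(0)^2}{(1+\nu)\sqrt N}+\BO(N^{-3/4}),
\]
and every sequence of minimizing partitions satisfies $K/\sqrt N\to1$.
\end{corollary}
\textit{Proof:} See Appendix~\ref{app:iid}. \qed

\section{Numerical Results}\label{sec:num}
Table~\ref{tab} evaluates the two closed forms for equal clusters. The entries are values of the root of \eqref{eq:g}, not simulation results. The formulas are close for small $K$ and differ by a factor of almost six at $K=N$.

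\begin{table}[ht]
\centering
\caption{SINR Approximations (Linear Scale) for $N=256$, $M=128$, $\nu=0.1$}\label{tab}
\begin{tabular}{lccccccc}
\toprule
$K$&1&2&4&16&64&128&256\\
\midrule
$g(1/K)$, from \cite{ZZXSE}&10.84&5.40&2.97&2.02&1.87&1.84&1.83\\
$g((K+n-1)/N)$, Corollary~\ref{cor:dual}&10.84&5.45&3.05&2.26&3.05&5.45&10.84\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}
We determined the large-system SINR of decentralized LMMSE reception for arbitrary antenna partitions. The fixed-$K$ formulas hold for $K=o(N)$. Beyond that range, the CU suppresses a non-negligible part of the interference, and \eqref{eq:T} accounts for this. Our proofs use Gaussian channels. They give the rate $N^{-1/2}$ for $\gamma-\widehat\gamma$, but no rate for $\widehat\gamma-\overline\gamma$, and we do not prove a central limit theorem.

\appendices
\section{Useful Results}\label{app:tools}
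All estimates are for large $M$ and are uniform in $t$, $j$, $\cU$, and the partition. Put $\tau_k=N_k/M$. Assumption A.2 and \eqref{eq:basic} show that $\Ba_j$ and $\Bb_j$ have covariance $\lesssim\BI/M$, that $\BC_t\lesssim\BI$, and that $\Th\asymp\BI$. Under A.3(a) we also have $\BC_t\succeq\kappa^{-1}\BI$.

We write $Z\prec\epsilon$ if, for each $p$, the $L^p$ norm of $\|Z\|$ is at most $C_p\epsilon$ for $M\ge M_0(p)$. For a bounded deterministic $z$, we write $Z\simeq z$ if
\[
Z-z\prec M^{-1/2}\quad\text{and}\quad|\E Z-z|\lesssim M^{-1}.
\]
This relation respects sums and products. If $Z\simeq z$, $Z>0$, and $1/Z\prec1$, then $z\gtrsim1$ by Jensen's inequality. In that case $1/Z\simeq1/z$, because $1/Z=1/z-(Z-z)/z^2+(Z-z)^2/(z^2Z)$.

\subsection{Gaussian Estimates}
Let $\Bx$ be a standard Gaussian vector. We use the following standard facts \cite{Pisier,Vershynin,Janson}.
\begin{itemize}
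\item For smooth $f$ and $p\ge2$, $\|f(\Bx)-\E f\|_{L^p}\le C_p\|\nabla f(\Bx)\|_{L^p}$ (Poincar\'e inequality).
\item If $f$ is $L$-Lipschitz, then $\PP(|f(\Bx)-\E f|>s)\le2\exp(-cs^2/L^2)$.
\item For $1\le p<\infty$, the $L^p$ norms of a polynomial in $\Bx$ of bounded degree are comparable.
\item An $N\times M$ matrix with independent centered Gaussian columns of covariance $\lesssim\BI/M$ has norm larger than $r$ with probability at most $C^M\exp(-cMr^2)$.
\end{itemize}
For jointly circular Gaussian vectors, Wick's formula gives $\mathrm{Var}(\Bz_1^H\Bz_2)=\Tr\Cov(\Bz_1)\Cov(\Bz_2)$. Also $\E\exp(-\lambda\|\Bz\|^2)\le(1+\lambda\E\|\Bz\|^2)^{-1}$. Markov's inequality and A.2 then give
\begin{equation}\label{eq:ball}
\PP(\|\Ba_{0k}\|^2\le s\tau_k)\lesssim s .
\end{equation}

\subsection{Order-Preserving Maps}
\begin{lemma}\label{lem:mono}
Let $\cT$ be a continuous order-preserving map on positive definite matrices, and let $\BC\succ0$. Suppose that $\cT(\BX)\succeq\BC$ and
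\begin{equation}\label{eq:scale}
s\cT(\BX)-\cT(s\BX)=(s-1)\cN(s,\BX),\qquad \cN(s,\BX)\succeq\BC,
\end{equation}
for all $s>0$ and $\BX\succ0$. Suppose also that $\cT(\BX^+)\preceq\BX^+$ for some $\BX^+\succ0$. Then the iterates started at $\BC$ converge to the unique fixed point $\BX^*$.

Moreover, let $0<2\epsilon\le\theta\le1$. If $\cN(s,\BX)\succeq\theta\BX$ for $s\in[\frac12,2]$ and $-\epsilon\BX\preceq\cT(\BX)-\BX\preceq\epsilon\BX$, then
\[
(1-\epsilon/\theta)\BX\preceq\BX^*\preceq(1+2\epsilon/\theta)\BX .
\]
\end{lemma}
\begin{proof}
The iterates increase and are bounded by $\BX^+$, so they converge to a fixed point. Let $\BX_1,\BX_2$ be fixed points, and let $s$ be minimal with $\BX_1\preceq s\BX_2$. If $s>1$, then $\BX_1\preceq\cT(s\BX_2)\preceq s\BX_2-(s-1)\BC$, which contradicts minimality. Hence $\BX_1\preceq\BX_2$, and equality follows by symmetry.

For $s_-=1-\epsilon/\theta$ and $s_+=1+2\epsilon/\theta$, identity \eqref{eq:scale} gives $\cT(s_-\BX)\succeq s_-\BX$ and $\cT(s_+\BX)\preceq s_+\BX$. Iterating from $s_-\BX$ produces a fixed point between these two matrices.
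\end{proof}

\subsection{Convergence of Random Matrices}
In this subsection $\cU$ is deterministic. It is either $\{0\}$ or the direct sum of one line from each cluster. Define
\[
\BK(\BX,\Th)=\begin{bmatrix}\BX&\Th^{-1}\\ \Th^{-1}&0\end{bmatrix},\qquad
\BG(\BX,\Th)=\begin{bmatrix}\BP&\BV\\ \BV^H&-\BF\end{bmatrix}.
\]
Then $\BG$ is the inverse of the compression of $\BK$ to $\C^N\oplus\cU^\perp$, extended by zero. Indeed, the conditions
\[
\BX\Bw+\Th^{-1}\Bz=\bxi_1,\qquad \Th^{-1}\Bw-\bxi_2\in\cU,\qquad \Bz\perp\cU
\]
have the unique solution $\Bw=\BP\bxi_1+\BV\bxi_2$, $\Bz=\BV^H\bxi_1-\BF\bxi_2$. Any two such pairs with the same $\cU$ therefore satisfy the resolvent identity
\begin{equation}\label{eq:res}
\BG'-\BG=\BG(\BK-\BK')\BG'.
\end{equation}
Let $\widehat\BH=[\Ba_1,\dots,\Ba_M]$, $\widetilde\BH=[\Bb_1,\dots,\Bb_M]$, and $\chi=1+\|\widehat\BH\|+\|\widetilde\BH\|+\sup_t\|\BP_t\|$.

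\begin{lemma}\label{lem:norm}
Under A.1--A.3, $\PP(\chi>r)\le(C/r)^{cM}$ for $r\ge1$. The same bound holds with one interferer deleted. In particular, $\BG(\La_t,\BQ)\prec1$.
\end{lemma}
\textit{Proof:} See Appendix~\ref{app:norm}. \qed

\begin{lemma}\label{lem:DE}
Under A.1--A.3, $\overline\La_t\asymp\BI$, and for deterministic unit vectors $\bxi,\bet\in\C^{2N}$,
\[
\bxi^H\BG(\La_t,\BQ)\bet\simeq\bxi^H\BG(\overline\La_t,\Th)\bet .
\]
The same relation holds between the $t$-derivatives of the two sides.
\end{lemma}
\textit{Proof:} See Appendix~\ref{app:DE}. \qed

For $\cU=\{0\}$, Lemma~\ref{lem:DE} approximates $\BQ$ by $\Th$ and $\BQ\La_t\BQ$ by $\Th\overline\La_t^{\,0}\Th$.

\subsection{Convergence of Random Vectors}
Write $\Ba_0$ and $\Bb_0$ as linear functions of a standard Gaussian vector $\Bx$, with Lipschitz constants $\BO(M^{-1/2})$. Call a vector $\Bz(\Bx)\in\C^N$ \emph{regular} if, for every $\epsilon>0$, there are a number $L$ independent of $M$ and an odd $LM^{-1/2}$-Lipschitz map $\bph$ such that
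\[
\PP(\|\Bz-\bph(\Bx)\|>\epsilon)\le L\exp(-M/L).
\]
The vectors $\Ba_0$ and $\Bb_0$ are regular. Regularity is preserved by sums and by deterministic matrices of bounded norm. Let $\BPi$ be the orthogonal projection onto the column space of $\BA_0$.

\begin{lemma}\label{lem:reg}
If $\Bz$ is regular, so is $\BPi\Bz$. The new numbers $L$ depend only on $\epsilon$, $\kappa$, and those for $\Bz$.
\end{lemma}
\begin{proof}
Since $\|\BPi\|\le1$, we may take $\Bz=\bph$. Its coordinates are centered and Lipschitz, so $\E\|\bph_k\|^4\lesssim L^4\tau_k^2$. Let $\bph_k'$ be the radial projection of $\bph_k$ onto the ball of radius $R\sqrt{\tau_k}$. Then $\bph'$ is odd and $LM^{-1/2}$-Lipschitz, and
\[
\E\|\bph-\bph'\|^2\le\sum_k\frac{\E\|\bph_k\|^4}{R^2\tau_k}\lesssim\frac{L^4}{R^2}.
\]
Let $\BPi^\eta$ be block diagonal with blocks $\Ba_{0k}\Ba_{0k}^H/(\|\Ba_{0k}\|^2+\eta\tau_k)$. Each block is even, has norm at most $1$, and is $C(\eta\tau_k)^{-1/2}$-Lipschitz in $\Ba_{0k}$. Hence $\BPi^\eta\bph'$ is odd and $C(L+R\eta^{-1/2})M^{-1/2}$-Lipschitz. Moreover,
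\[
\|(\BPi-\BPi^\eta)\bph'\|\le R\|\bze\|,\qquad \zeta_k=\sqrt{\tau_k}\,\frac{\eta\tau_k}{\|\Ba_{0k}\|^2+\eta\tau_k}.
\]
The vector $\bze$ is $C(\eta M)^{-1/2}$-Lipschitz in $\Bx$, and \eqref{eq:ball} gives $\E\|\bze\|^2\lesssim\sqrt\eta$ for $\eta\le1$. Choose $R$ large and then $\eta$ small. Gaussian concentration for $\|\bph-\bph'\|$ and $\|\bze\|$ finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{app:prop}
For each $k$, \eqref{eq:theta} says that $\Th_k^{-1}$ is a fixed point of
\begin{equation}\label{eq:locmap}
\BX\mapsto[\BS]_{[k,k]}+\frac1M\sum_j\frac{[\Ph_j]_{[k,k]}}{1+M^{-1}\Tr[\Ph_j]_{[k,k]}\BX^{-1}} .
\end{equation}
This map is bounded and order-preserving, and it satisfies \eqref{eq:scale} with $\BC=[\BS]_{[k,k]}$. So Lemma~\ref{lem:mono} applies to it. We now check the hypotheses of that lemma for $\cT_t$, with $\BC=\BC_t$.

\emph{Monotonicity.} For fixed $\Bu\in\C^2$ and $\Bs\in\C^K$, we claim that
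\begin{equation}\label{eq:var}
(\Bu-\sV_j\Bs)^H\sL_j(\Bu-\sV_j\Bs)+\Bs^H\sF_j\Bs
=\min_{\Bz}\Big\{\E\,\Bz^H\BX\Bz+\big\|\Om_t^{1/2}(\Bu-\E\,\BB_j^H\Bz)\big\|^2\Big\}.
\end{equation}
The minimum is over square-integrable random vectors $\Bz$ with $\Bz-\Th\BA_j\Bs\in\Th\cU$.

To see this, write $\Bz=\BV\BA_j\Bs+\Bz'$ with $\Bz'\in\Th\cU$, and put $\Bu'=\Bu-\sV_j\Bs$. The two summands of $\Bz$ are $\BX$-orthogonal, so the objective equals
\[
\Bs^H\sF_j\Bs+\E\,\Bz'^H\BX\Bz'+\|\Om_t^{1/2}(\Bu'-\E\,\BB_j^H\Bz')\|^2 .
\]
This convex quadratic is stationary at $\Bz'=\BP\BB_j\sL_j\Bu'$, because $\Om_t(\BI-\sP_j\sL_j)=\sL_j$. Its value there is the left side of \eqref{eq:var}.

The feasible set does not depend on $\BX$, so \eqref{eq:var} is nondecreasing in $\BX$. The $j$th summand of $\Bw^H\cT_t(\BX)\Bw$ is the average of \eqref{eq:var} over $(\Bu,\Bs)$ distributed as $(\BB_j^H\Bw,\BXi_j\BA_j^H\Bw)$. Hence $\cT_t$ preserves order.

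\emph{Scaling.} Replacing $\BX$ by $s\BX$ replaces $(\BP,\BV,\BF)$ by $(\BP/s,\BV,s\BF)$. With $\widetilde\sP_j=\Om_t^{1/2}\sP_j\Om_t^{1/2}$, this gives \eqref{eq:scale} with
\begin{equation}\label{eq:N}
\cN(s,\BX)=\BC_t+s\sum_j\E\,\check\BB_j\Om_t^{1/2}(\BI+\widetilde\sP_j)^{-1}(s\BI+\widetilde\sP_j)^{-1}\Om_t^{1/2}\check\BB_j^H .
\end{equation}

\emph{Upper bound.} Replacing $\cU$ by $\{0\}$ shrinks the feasible set in \eqref{eq:var}. Therefore $\cT_t(\BX)\preceq\BX_0+\cL(\BX)$, where $\BX_0$ does not depend on $\BX$ and
\begin{equation}\label{eq:L}
\cL(\BX)=\sum_j\E\,\BA_j\BXi_j\big(\E\,\BA_j^H\Th\BX\Th\BA_j\big)\BXi_j\BA_j^H,\qquad \cL(\Th^{-1})\preceq\Th^{-1}-\BS .
\end{equation}
The inequality follows from \eqref{eq:theta} and $\delta_{jk}/(1+\delta_{jk})\le1$. So $\BX^+=R\Th^{-1}$ works for large $R$.

\emph{Smoothness.} The derivative $\cD_{\BX}$ of $\cT_t$ at $\BX$ is a positive linear map, since $\cT_t$ preserves order. Differentiating \eqref{eq:scale} at $s=1$ gives
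\begin{equation}\label{eq:D}
\cD_{\BX}(\BX)=\cT_t(\BX)-\cN(1,\BX).
\end{equation}
At the fixed point, $\cD_{\BX}$ thus has spectral radius less than $1$. The implicit function theorem applies. \qed

\section{Proof of Theorem \ref{thm}}\label{app:thm}
\subsection{Proof of the Approximation for the Mean}
Condition on $\widehat\Bh_0$. This fixes $\Ba_0$, $\Bb_0$, and $\cU$, and leaves the law of the interferers unchanged. We show that $\gamma^{\fs}\simeq\widehat\gamma^{\fs}$, with constants that are polynomial in $\mu=1+\|\Ba_0\|+\|\Bb_0\|$. Since $\mu\prec1$, averaging over $\widehat\Bh_0$ then gives \eqref{eq:main1}. We will use
\begin{equation}\label{eq:low}
\Bw^H\La_1\Bw\ge\|\Bw\|^2/\chi\qquad(\Bw\in\BQ\cU),
\end{equation}
which follows from $\|\BP_1\|\le\chi$.

For LFOC, $\gamma^{\rm lfoc}=\Bb_0^H\BP_1\Bb_0$, and Lemma~\ref{lem:DE} applies directly.

For LFSC, we may rescale so that $\|\Ba_0\|=1$. Since $\dot\BP_t=-\BP_t(\La_1-\La_0)\BP_t$, we have $\BP_0\La_1\BP_0=\BP_0-\dot\BP_0$. Lemma~\ref{lem:DE} therefore approximates both the numerator and the denominator of \eqref{eq:sinr}. As $\BQ\Ba_0\in\BQ\cU$,
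\begin{equation}\label{eq:low2}
\|\BP_0\Ba_0\|\ge\Ba_0^H\BP_0\Ba_0\ge\frac{(\Ba_0^H\BQ\Ba_0)^2}{\Ba_0^H\BQ\La_0\BQ\Ba_0}\gtrsim\chi^{-C}.
\end{equation}
By \eqref{eq:low}, the reciprocal of the denominator is $\prec1$. So we may take the quotient. This also shows that the denominator in \eqref{eq:hat} is positive.

For LFCC, rescale $\boldsymbol\alpha$ so that $\|\overline\By\|=1$. With $\overline q_k=\Ba_{0k}^H\Th_k\Ba_{0k}$, we have
\[
\By=\overline\By+\sum_k\epsilon_k\BI_{[k]}\overline\By,\qquad \epsilon_k=\frac{\overline q_k-q_k}{1+q_k}.
\]
Lemma~\ref{lem:DE} for the zero subspace gives $\epsilon_k/\|\Ba_{0k}\|^2\simeq0$, and $\sum_k\|\Ba_{0k}\|^2\le\mu^2$. Expanding in the $\epsilon_k$ and applying the lemma to each term yields
\[
\Bb_0^H\BQ\By\simeq\Bb_0^H\Th\overline\By,\qquad \By^H\BQ\La_1\BQ\By\simeq\overline\By^H\Th\overline\La_1^{\,0}\Th\overline\By\asymp1 .
\]
Finally, $\|\By\|\ge(1+\kappa\mu^2)^{-1}$, so \eqref{eq:low} again allows the quotient.

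\subsection{Proof of the Almost Sure Convergence}
Let $\Bx'$ be an independent copy of the vector $\Bx$ that generates user $0$. Let $\gamma'$ and $\widehat\gamma'$ be computed from $\Bx'$ and the same interferers. We first show that, for each $\epsilon>0$,
\begin{equation}\label{eq:copy}
\PP(|\gamma-\gamma'|>\epsilon)\ \text{is exponentially small in }M.
\end{equation}
Outside an exponentially small event, both copies satisfy $\chi\le C$, $c\le\|\Ba_0\|\le C$, and $\|\Bb_0\|\le C$. Call this the good event. Freeze interferers with $\|\widehat\BH\|+\|\widetilde\BH\|\le C$, so that $\BQ\asymp\BI$ and $\La_t\lesssim\BI$ are deterministic.

We have $\BP_t=\BQ(\BPi\BQ\La_t\BQ\BPi)^\dagger\BQ$, where $\dagger$ denotes the pseudoinverse. On the good event, the eigenvalues of $\BPi\BQ\La_t\BQ\BPi$ on $\cU$ lie in a fixed interval $[c,C]$. On that interval, approximate $1/\lambda$ uniformly by a polynomial that vanishes at $0$. By Lemma~\ref{lem:reg}, $\Bw^{\rm lfoc}$ and $\Bw^{\rm lfsc}$ are then, on the good event, within any prescribed distance of regular vectors.

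For LFCC, take $\max_k|\alpha_k|=1$. Then $\By$ is an odd $C$-Lipschitz function of $\Ba_0$, so $\Bw^{\rm lfcc}$ is regular. By \eqref{eq:spread}, A.2, and Gaussian concentration, we may add $\|\By\|\ge c$ to the good event.

By Gaussian concentration, the norm of a regular vector differs between the two copies by more than any given $\epsilon$ only with exponentially small probability. By polarization, on the good event, the same holds for $\Bw^H\Bb_0$ and $\Bw^H\La_1\Bw$. For LFOC, $\gamma=\Bw^H\La_1\Bw$. For the other two schemes, the denominator is bounded below by \eqref{eq:low}, \eqref{eq:low2}, and $\|\By\|\ge c$. All bounds are uniform in the frozen interferers, which proves \eqref{eq:copy}.

Combining \eqref{eq:copy} with \eqref{eq:main1} for $p=4$ gives $\PP(|\widehat\gamma-\widehat\gamma'|>3\epsilon)\le C_\epsilon N^{-2}$. By Fubini's theorem, there are numbers $m_N$ with $\PP(|\widehat\gamma-m_N|>3\epsilon)\le C_\epsilon N^{-2}$. Since $\gamma\le\chi\|\Bb_0\|^2$, the variable $\widehat\gamma$ is bounded in $L^2$. Hence $|\overline\gamma-m_N|\le3\epsilon+o(1)$. It follows that $\PP(|\gamma-\overline\gamma|>8\epsilon)$ is summable, and the Borel--Cantelli lemma gives \eqref{eq:main2}. \qed

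\section{Proof of Corollary \ref{cor:small}}\label{app:cor1}
By \eqref{eq:main2}, convergence in probability is enough. Put $\overline\BF_t=\Th\overline\La_t^{\,0}\Th\asymp\BI$. Let $L^p(\tau)$ denote $\C^K$ with norm $(\sum_k\tau_k|\beta_k|^p)^{1/p}$, and let $\bbe$ be as in \eqref{eq:fix}.

\emph{Step 1: A bound on the weights.} By A.2, $[\Bv]_k\asymp\tau_k$ and $\De_t\asymp\diag(\tau_k)$. The Cauchy--Schwarz inequality gives
\[
\sum_l|[\De_t]_{k,l}|\le M^{-1}\|\Ph_0\BI_{[k]}\|_F\|\BI_{[k]}\overline\BF_t\|_F\lesssim\tau_k .
\]
So, for a small constant $c$, the operator $\BI-c\diag(\tau_k)^{-1}\De_t$ has norm at most $1-c'$ on $L^2(\tau)$ and at most $C$ on $L^\infty(\tau)$. By the Riesz--Thorin theorem, its norm on $L^p(\tau)$ is at most $1-c'/2$ for some $p>2$ depending only on $\kappa$. The Neumann series now gives, for LFOC and LFSC,
\begin{equation}\label{eq:beta}
\|\bbe\|_{L^2(\tau)}\asymp1,\qquad \|\bbe\|_{L^p(\tau)}\lesssim1 .
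\end{equation}
For LFCC with $\max_k|\alpha_k|=1$, \eqref{eq:beta} follows from \eqref{eq:spread}.

\emph{Step 2: $\|\Bw-\BQ\BA_0\bbe\|\to0$ in probability.} For LFCC, this follows from $\max_k\E|q_k-\delta_{0k}|^4\to0$. For the other schemes, let $(t,\Bc)=(1,\Bb_0)$ or $(0,\Ba_0)$, respectively. Then
\[
\Bw-\BQ\BA_0\bbe=\BQ(\BPi\BQ\La_t\BQ\BPi)^\dagger\,\BPi(\BQ\Bc-\BQ\La_t\BQ\BA_0\bbe),
\]
and $\BQ(\BPi\BQ\La_t\BQ\BPi)^\dagger\prec1$. Put $\bpi=\Th\Bc-\overline\BF_t\BA_0\bbe$. Apply Lemma~\ref{lem:DE} for the zero subspace, given user $0$, in each of the $K$ directions $\Ba_{0k}$. It shows that the last factor differs from $\BPi\bpi$ by $\BO(K/M)$ in mean square.

The vectors $\bpi$ and $\Ba_0$ are jointly Gaussian. By \eqref{eq:basic}, $\E\,\Ba_{0k}^H\bpi_k=[\Bv-\De_t\bbe]_k=0$. Hence $\E|\Ba_{0k}^H\bpi_k|^2\lesssim\E\|\bpi_k\|^2/M$. Split according to whether $\|\Ba_{0k}\|^2>\eta\tau_k$ and use \eqref{eq:ball}. With $\eta=N_k^{-2/3}$,
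\[
\E\frac{|\Ba_{0k}^H\bpi_k|^2}{\|\Ba_{0k}\|^2}\lesssim\Big(\frac1{\eta N_k}+\sqrt\eta\Big)\E\|\bpi_k\|^2\lesssim N_k^{-1/3}\E\|\bpi_k\|^2 .
\]
Now separate the entries of $\bbe$ with modulus larger than $R\ge1$. This writes $\bpi$ as a vector of covariance $\lesssim R^2\BI/M$ plus a vector of mean square $\lesssim R^{2-p}$. Therefore
\[
\E\|\BPi\bpi\|^2\lesssim\frac{R^2}M\sum_kN_k^{2/3}+R^{2-p}\lesssim R^2(K/N)^{1/3}+R^{2-p}.
\]
Let $N\to\infty$ and then $R\to\infty$.

\emph{Step 3: The SINR.} By Step 2 and Lemma~\ref{lem:DE}, $\Bb_0^H\Bw$ and $\Bw^H\La_1\Bw$ differ by $o(1)$ in probability from $\Bb_0^H\Th\BA_0\bbe$ and $\bbe^H\BA_0^H\overline\BF_1\BA_0\bbe$. These Gaussian quadratic forms have means $\Bv^T\bbe$ and $\bbe^H\De_1\bbe\asymp1$. By \eqref{eq:beta}, their variances are $\lesssim\max_k|\beta_k|^2/M\lesssim M^{2/p-1}\to0$. \qed

\section{Proof of Lemma \ref{lem:norm}}\label{app:norm}
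The norms $\|\widehat\BH\|$ and $\|\widetilde\BH\|$ are controlled by the Gaussian estimates. Under A.3(a), $\|\BP_t\|\le\|\La_t^{-1}\|\le\kappa$. So assume A.3(b) and $\cU\ne\{0\}$.

Put $\nu_k=\min(1,\widetilde\sigma_k^2)+\sigma^2/M$ and $\BD_\nu=\diag(\nu_k\BI_{N_k})$. Then
\begin{equation}\label{eq:b}
\Ph_j\asymp\BI,\qquad \BC_t\asymp\BD_\nu,\qquad M\Cov(\Bb_j-\Ba_j)\lesssim\BD_\nu .
\end{equation}
The first relation follows from $\BD_{T,j}\asymp\BI$. For the second, the Gaussian error covariances are monotone in the prior covariance, which lies between $\kappa^{-1}\BI$ and $\kappa\BI$. For the third,
\[
\Cov(\widetilde\Bh_j-\widehat\Bh_j)\preceq\Cov(\Bh_j-\widehat\Bh_j)=(\BI-\BD_{T,j})\BR_j(\BI-\BD_{T,j})+\BD_{T,j}\BD_{\widetilde\sigma}\BD_{T,j}\lesssim\BD_\nu .
\]
Let $\chi_0=1+\|\widehat\BH\|+\|\widetilde\BH\|+\|\BD_\nu^{-1/2}(\widetilde\BH-\widehat\BH)\|$. Then $\PP(\chi_0>r)\le(C/r)^M$. Also, for all $t$ and $\Bw$,
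\begin{equation}\label{eq:Hw}
\|\widehat\BH^H\Bw\|^2\lesssim\chi_0^2\,\Bw^H\La_t\Bw .
\end{equation}
It remains to bound the left side from below on $\BQ\cU$.

Let $\Bu_k$ be a unit vector such that $[\BS]_{[k,k]}^{1/2}\Bu_k$ spans the $k$th line of $\cU$. Let $\BH_k$ be the $k$th block row of $\BS^{-1/2}\widehat\BH$, and put
\[
\Bx_k=\BH_k^H\Bu_k,\qquad \BN_k=\BH_k^H(\BI-\Bu_k\Bu_k^H)\BH_k,\qquad \bpsi_k=(\BI+\BN_k)^{-1}\Bx_k .
\]
Every $\Bw\in\BQ\cU$ has blocks $\Bw_k=\beta_k\BQ_k[\BS]_{[k,k]}^{1/2}\Bu_k$, and $\|\Bw\|\lesssim\|\bbe\|$. The matrix inversion lemma gives
\begin{equation}\label{eq:psi}
\widehat\BH^H\Bw=\sum_k\beta_k(\BI+\BH_k^H\BH_k)^{-1}\Bx_k=\sum_k\frac{\beta_k\bpsi_k}{1+\Bx_k^H\bpsi_k}.
\end{equation}
Let $\BPsi=[\bpsi_1,\dots,\bpsi_K]$. On $\{\chi_0\le r\}$ we have $1\le1+\Bx_k^H\bpsi_k\lesssim r^2$ and $\max_k\|\BN_k\|\le Cr^2$. By \eqref{eq:psi}, we also have $\|\BPsi\|\lesssim r^3$ there.

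Condition on all the matrices $(\BI-\Bu_k\Bu_k^H)\BH_k$. By \eqref{eq:b} and the Schur complement formula, $(\Bx_1,\dots,\Bx_K)$ is then Gaussian with covariance $\gtrsim\BI/M$. If $\max_k\|\BN_k\|\le Cr^2$ and $\|\bbe\|=1$, the vector $\BPsi\bbe\in\C^M$ has conditional covariance $\gtrsim r^{-4}\BI/M$. Bounding its density shows that $\|\BPsi\bbe\|\le2\epsilon$ has conditional probability at most $(C\epsilon r^2)^{2M}$.

Take a union bound over a net of mesh $\epsilon/(Cr^3)$ on the unit sphere of $\C^K$. For $\epsilon\le1$, the smallest singular value of $\BPsi$ satisfies
\[
\PP\big(s_{\min}(\BPsi)\le\epsilon,\ \chi_0\le r\big)\le(Cr^3/\epsilon)^{2K}(C\epsilon r^2)^{2M}\le(Cr^5\epsilon^{1/\kappa})^{2M}.
\]
Choose $\epsilon=r^{-6\kappa}$. Outside an event of probability $(C/r)^M$, \eqref{eq:Hw} and \eqref{eq:psi} give $\Bw^H\La_t\Bw\gtrsim r^{-6-12\kappa}\|\Bw\|^2$ on $\BQ\cU$ for all $t$. Equivalently, $\sup_t\|\BP_t\|\lesssim r^{6+12\kappa}$. The argument applies to $M-1$ interferers with $2\kappa$ in place of $\kappa$. \qed

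\section{Proof of Lemma \ref{lem:DE}}\label{app:DE}
Write $\BK=\BK(\La_t,\BQ)$ and $\BG=\BG(\La_t,\BQ)$. A superscript $(j)$ means that interferer $j$ is deleted. We have $\BK=\BK_0+\sum_j\BY_j\BJ\BY_j^H$, where
\[
\BK_0=\begin{bmatrix}\BC_t&\BS\\ \BS&0\end{bmatrix},\qquad
\BY_j=\begin{bmatrix}\BB_j&\BA_j&0\\0&0&\BA_j\end{bmatrix},\qquad
\BJ=\begin{bmatrix}\Om_t&0&0\\0&0&\BI_K\\0&\BI_K&0\end{bmatrix}.
\]
Define $\cE_j(\BZ)=\E_j\BY_j^H\BZ\BY_j$ and $\cS_j(\BT)=\E_j\BY_j\BT\BY_j^H$, where $\E_j$ averages over $\BY_j$ only.

In Subsections A--C, \emph{every estimate is asserted both for the quantity and for its first $t$-derivative}. This needs no separate argument. The basic bounds are linear in their matrix arguments, products obey Leibniz's rule, and $\dot\BG=-\BG\dot\BK\BG\prec1$. The one place where rank is used is noted below.

\subsection{Preliminary Estimates}
Let $\By_p$ be the $p$th column of $\BY_j$, and let $\BI_p$ be the coordinate projection onto its support block. Then $\sum_p\BI_p\preceq3\BI$. For deterministic $\bxi$ and $\Bs$,
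\begin{equation}\label{eq:star}
\E|\bxi^H\BY_j\Bs|^2\lesssim M^{-1}\sum_p|s_p|^2\|\BI_p\bxi\|^2 .
\end{equation}
For deterministic $\BZ$ and $\BT$ we deduce the following:
\begin{align}
&\BY_j\prec1,\qquad \BY_j^H\bxi\prec M^{-1/2}\|\bxi\|,\qquad \BY_j^H\BZ\BY_j-\cE_j(\BZ)\prec M^{-1/2}\|\BZ\|,\label{eq:E1}\\
&\sum_q|[\cE_j(\BZ)]_{p,q}|\lesssim M^{-1}\|\BI_p\BZ\|_{\rm tr},\qquad\text{hence}\quad\|\cE_j(\BZ)\|_\infty\lesssim\|\BZ\|,\label{eq:E2}\\
&\|\cS_j(\BT)\|\lesssim M^{-1}\max_p\Big(\sum_q|[\BT]_{p,q}|^2\Big)^{1/2}\le M^{-1}\min(\|\BT\|,\|\BT\|_\infty).\label{eq:E3}
\end{align}
For the last bound in \eqref{eq:E1}, entry $(p,q)$ has variance $\lesssim\|\BI_p\BZ\BI_q\|_F^2/M^2$. Sum over $p,q$ and compare moments. For \eqref{eq:E2}, the row sum equals $\E\,\By_p^H\BZ\BY_j\Bs$ for some $\Bs$ with entries of modulus one. By \eqref{eq:star}, the cross-covariance of $\BY_j\Bs$ and $\By_p$ has norm $\lesssim1/M$. For \eqref{eq:E3}, apply the Cauchy--Schwarz inequality to $\E(\bxi^H\BY_j\BT)(\BY_j^H\bet)$, and use \eqref{eq:star} for each column of $\BT$.

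Perturbing the underlying standard Gaussian vector by $d\Bx$ changes $\BK$ and $\dot\BK$ by $\BO(\chi M^{-1/2}\|d\Bx\|)$ in Frobenius norm, to first order. By \eqref{eq:res}, Lemma~\ref{lem:norm}, and the Poincar\'e inequality,
\begin{equation}\label{eq:poin}
\Tr\BZ(\BG-\E\BG)\prec M^{-1/2}\|\BZ\|_F,
\end{equation}
and likewise for $\BG^{(j)}$. The matrices $\E\,\By_q\By_p^H$ are disjoint blocks of a bounded number of matrices of norm $\lesssim1/M$. Hence $\sum_{p,q}\|\E\,\By_q\By_p^H\|_F^2\lesssim1/M$. Applying \eqref{eq:poin} entrywise and using Minkowski's inequality gives
\begin{equation}\label{eq:E4}
\cE_j(\BG^{(j)}-\E\BG^{(j)})\prec M^{-1}.
\end{equation}

Finally, let $\sP\succeq0$ and let $\sD\succeq0$ be diagonal. Direct multiplication shows that
\begin{equation}\label{eq:TG}
\Ga=\begin{bmatrix}\sP&0&\sV\\0&0&\sD\\ \sV^H&\sD&-\sF\end{bmatrix}
\ \Longrightarrow\
\BT(\Ga):=(\BI+\BJ\Ga)^{-1}\BJ=\begin{bmatrix}\sL&-\sL\sV\BXi&0\\-\BXi\sV^H\sL&\BXi(\sF+\sV^H\sL\sV)\BXi&\BXi\\0&\BXi&0\end{bmatrix},
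\end{equation}
where $\sL=\Om_t(\BI+\sP\Om_t)^{-1}$ and $\BXi=(\BI+\sD)^{-1}$. We have $0\preceq\sL\preceq\Om_t$ and $(\BI+\sP\Om_t)^{-1}=\BI-\sP\sL$. So $\BT(\Ga)$ and its derivatives in $(t,\Ga)$ up to order two are bounded in $\|\cdot\|_\infty$ when $\|\Ga\|_\infty$ is bounded.

Suppose $\Ga_j$ is formed from \eqref{eq:mom} and $\sD_j=\diag(\delta_{jk})$. Then \eqref{eq:theta} and \eqref{eq:T} read
\begin{equation}\label{eq:dyson}
\BK_0+\sum_j\cS_j(\BT(\Ga_j))=\BK(\cT_t(\BX),\Th).
\end{equation}

\subsection{Evaluation of $\E\BG$}
Put $\widehat\Ga_j=\BY_j^H\BG^{(j)}\BY_j$ and $\BT_j=\BJ-\BJ\BY_j^H\BG\BY_j\BJ\prec1$. Identity \eqref{eq:res} gives
\begin{equation}\label{eq:wood}
\BG\BY_j\BJ=\BG^{(j)}\BY_j\BT_j,\qquad \BG=\BG^{(j)}-\BG^{(j)}\BY_j\BT_j\BY_j^H\BG^{(j)},\qquad \BT_j=(\BI+\BJ\widehat\Ga_j)^{-1}\BJ .
\end{equation}
In particular, $\bxi^H(\BG-\BG^{(j)})\bet\prec M^{-1}$ for deterministic unit vectors.

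Let $\overline\Ga_j$ have the form \eqref{eq:TG}. Its blocks $\sP,\sV,\sF$ are taken from $\cE_j(\E\BG^{(j)})$, and $\sD=\E\,\BA_j^H\BQ^{(j)}\BA_j=:\diag(\delta_{jk}')$. Put $\overline\BT_j=\BT(\overline\Ga_j)$. By \eqref{eq:E2}, $\|\overline\BT_j\|_\infty\lesssim1$, and so $\|\overline\BT_j\|\lesssim1$ because $\overline\BT_j$ is Hermitian. Write $\BD=\widehat\Ga_j-\overline\Ga_j=\BD_1+\BD_2+\BD_3$, where
\[
\BD_1=\widehat\Ga_j-\cE_j(\BG^{(j)})\prec M^{-1/2},\qquad \BD_2=\cE_j(\BG^{(j)}-\E\BG^{(j)})\prec M^{-1},\qquad \BD_3=\cE_j(\E\BG^{(j)})-\overline\Ga_j .
\]

The deterministic matrix $\BD_3$ is supported on the second block row and column. Its second block row agrees with that of $\cE_j(\E\BZ)$, where the upper block row of $\BZ$ is $\BP_t^{(j)}[\BI,\,-\La_t^{(j)}\BQ^{(j)}]$. The range of $\BI_{[k]}\BP_t^{(j)}$ lies in the line $\BI_{[k]}\BQ^{(j)}\cU$, which does not depend on $t$. So, for each index $p$ in the second block, $\BI_p\BZ$ and its $t$-derivative have rank at most one.

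By \eqref{eq:E2}, it follows that $\BD_3=\BD_4+\BD_4^H$, where $\BD_4$ has at most $K$ nonzero rows and $\|\BD_4\|_\infty\lesssim M^{-1}$. With \eqref{eq:E3}, this yields
\begin{equation}\label{eq:D3}
\|\BD_3\|\lesssim\sqrt K/M\lesssim M^{-1/2},\qquad \|\cS_j(\overline\BT_j\BD_3\overline\BT_j)\|\lesssim M^{-2}.
\end{equation}

Let $\overline\BK=\BK_0+\sum_j\cS_j(\overline\BT_j)$. By \eqref{eq:wood} and \eqref{eq:E3}, for unit vectors $\bxi,\bet$,
\[
\E\,\bxi^H\BG\big[\BY_j\BJ\BY_j^H-\cS_j(\overline\BT_j)\big]\bet=\E\,\bxi^H\BG^{(j)}\BY_j(\BT_j-\overline\BT_j)\BY_j^H\bet+\BO(M^{-2}).
\]
Insert $\BT_j-\overline\BT_j=-\overline\BT_j\BD\overline\BT_j+\overline\BT_j\BD\BT_j\BD\overline\BT_j$. Each of the outer vectors $\bxi^H\BG^{(j)}\BY_j$ and $\BY_j^H\bet$ is $\prec M^{-1/2}$. So the term quadratic in $\BD$ and the term linear in $\BD_2$ are $\BO(M^{-2})$. The term linear in $\BD_3$ is $\BO(M^{-2})$ by \eqref{eq:D3}. For the term linear in $\BD_1$, Wick's formula for circular Gaussian variables gives
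\[
\E_j\,\BY_j\overline\BT_j\BD_1\overline\BT_j\BY_j^H=\cS_j(\overline\BT_j)\,\BG^{(j)}\,\cS_j(\overline\BT_j)\prec M^{-2}.
\]
Summing over $j$, we obtain $\|\E\,\BG(\BK-\overline\BK)\|\lesssim M^{-1}$.

By \eqref{eq:TG}, $\overline\BK=\BK(\BX,\Th')$, where $\BC_t\preceq\BX\lesssim\BI$ and
\[
\Th'^{-1}=\BS+\sum_j\E\,\BA_j\diag\Big(\frac1{1+\delta'_{jk}}\Big)\BA_j^H .
\]
Here $\BX$ has a bounded $t$-derivative, and $\Th'\asymp\BI$ depends on neither $t$ nor $\cU$. Identity \eqref{eq:res} gives $[\BI-\E\,\BG(\BK-\overline\BK)]\,\BG(\BX,\Th')=\E\BG$. Hence, in spectral norm,
\begin{equation}\label{eq:EG}
\BG(\BX,\Th')=\E\BG+\BO(M^{-1})=\E\BG^{(j)}+\BO(M^{-1}).
\end{equation}
In particular, $\BG(\BX,\Th')$ is bounded.

\subsection{The Approximate Equations}
For $\cU=\{0\}$, the off-diagonal block of \eqref{eq:EG} reads $\E\BQ^{(j)}=\Th'+\BO(M^{-1})$. So each block of $\Th'^{-1}$ is a fixed point of \eqref{eq:locmap} up to $\BO(M^{-1})$. Lemma~\ref{lem:mono} gives $\Th'=\Th+\BO(M^{-1})$, and then $\delta'_{jk}=\delta_{jk}+\BO(M^{-1})$.

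Return to general $\cU$. By \eqref{eq:res}, we may replace $\Th'$ by $\Th$ in \eqref{eq:EG}. By \eqref{eq:E2}, the matrix $\Ga_j$ formed from \eqref{eq:mom} at $\BX$ satisfies $\|\Ga_j-\overline\Ga_j\|_\infty\lesssim M^{-1}$. Then \eqref{eq:E3}, \eqref{eq:TG}, and \eqref{eq:dyson} give
\begin{equation}\label{eq:approx}
\cT_t(\BX)=\BX+\BO(M^{-1}).
\end{equation}

\subsection{Stability}
We claim that, with all quantities evaluated at $\BX$,
\begin{equation}\label{eq:floor}
\BN:=\BC_t+\sum_j\E\,\check\BB_j\Om_t\check\BB_j^H\gtrsim\BI .
\end{equation}
This is immediate under A.3(a). Under A.3(b), put
\[
z_{jik}=1-\frac{[\sV_j]_{i,k}^*}{1+\delta_{jk}},\qquad m_k^2=\nu_k+\frac1M\sum_j\sum_{i=1}^2[\Om_t]_{i,i}|z_{jik}|^2 .
\]
Column $i$ of $\check\BB_j$ is $\diag(z_{jik}\BI_{N_k})\Ba_j$, plus $\Bb_j-\Ba_j$ if $i=2$. So \eqref{eq:b} gives $\BN\asymp\diag(m_k^2\BI_{N_k})$.

Since $\sL_j\preceq\Om_t$ and $\BF\preceq\Th\BX\Th$, \eqref{eq:approx} implies $\BX\preceq\BN+\cL(\BX)+C\BI/M$. The $k$th diagonal block of $\cL(\BX)$ depends only on $[\BX]_{[k,k]}$. Let $x_k$ be minimal with $[\BX]_{[k,k]}\preceq x_k\Th_k^{-1}$. Then \eqref{eq:L} gives $x_k\le C(m_k^2+M^{-1})+(1-c)x_k$. Thus $\|[\BX]_{[k,k]}\|\lesssim m_k^2+M^{-1}$.

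Now use \eqref{eq:basic}, $\BV=\Th-\BP\BX\Th$, and $\BP\BX\BP=\BP$ to get
\[
|[\sV_j]_{i,k}-\delta_{jk}|\lesssim\|\BP\BX\BI_{[k]}\|\le\|\BP\|^{1/2}\|[\BX]_{[k,k]}\|^{1/2}\lesssim m_k+M^{-1/2}.
\]
Therefore $m_k\ge\min_{j,i}|z_{jik}|\ge c-C(m_k+M^{-1/2})$. Hence $m_k\gtrsim1$, which proves \eqref{eq:floor}.

The matrices $\sP_j$ are bounded. So \eqref{eq:T}, \eqref{eq:N}, and \eqref{eq:floor} give $\cT_t(\BX)\gtrsim\BI$ and $\cN(s,\BX)\gtrsim\BI$ for $s\in[\frac12,2]$. By \eqref{eq:approx} and Lemma~\ref{lem:mono},
\[
\BX\asymp\BI,\qquad \|\BX-\overline\La_t\|\lesssim M^{-1}.
\]

It remains to compare derivatives. By \eqref{eq:D}, the positive map $\cD_{\BX}$ satisfies $\cD_{\BX}(\BX)\preceq(1-c)\BX$. Its Neumann series shows that $(\mathrm{id}-\cD_{\BX})^{-1}$ is bounded on Hermitian matrices in spectral norm. Differentiating \eqref{eq:approx} and the fixed-point equation gives
\[
(\mathrm{id}-\cD_{\BX})\dot\BX=\partial_t\cT_t(\BX)+\BO(M^{-1}),\qquad
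(\mathrm{id}-\cD_{\overline\La_t})\dot{\overline\La}_t=\partial_t\cT_t(\overline\La_t).
\]
By \eqref{eq:res}, \eqref{eq:E2}, \eqref{eq:E3}, and \eqref{eq:dyson}, the derivatives of $\cT_t(\cdot)$ up to order two, in $t$ and in its argument, are bounded on matrices between $c\BI$ and $C\BI$. The coefficients of the two equations thus differ by $\BO(M^{-1})$, and so $\|\dot\BX-\dot{\overline\La}_t\|\lesssim M^{-1}$.

Together with \eqref{eq:EG}, this shows $\E\BG=\BG(\overline\La_t,\Th)+\BO(M^{-1})$, and the same for the $t$-derivatives. The fluctuation bound is \eqref{eq:poin} with $\BZ=\bet\bxi^H$. \qed

\section{Proof of Corollaries \ref{cor:iid}--\ref{cor:worst}}\label{app:iid}
\subsection{Proof of Corollary \ref{cor:iid}}
A common rescaling, which leaves the SINR unchanged, gives $\Ph_j=\BI$, $\Ba_j=\Bb_j$, and $\BS=\BC_t=\nu\BI$. Assumptions A.1, A.2, and A.3(a) hold with a larger $\kappa$. The solution of \eqref{eq:theta} is $\Th_k=\theta_k\BI$, where
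\[
\theta_k=\frac{\delta_k}{\tau_k}=\Big(\nu+\frac1{1+\delta_k}\Big)^{-1},\qquad 1-\theta_k\delta_kd_k=\theta_k(\nu+d_k).
\]
As a function of $e\ge0$, the sum $\sum_k\gamma_k/N_k$ is positive, bounded, increasing, and concave. So it has a unique fixed point. Since $\gamma_k\asymp\delta_k\asymp N_k/N$, we have $e\asymp K/N$.

Put $\lambda_k=\tau_k/\gamma_k\asymp1$, $\BX=\diag(\lambda_k\BI_{N_k})$, and $\Bu_k=\Ba_{0k}/\|\Ba_{0k}\|$. The matrices $\BP,\BV,\BF$ at $(\BX,\Th)$ are block diagonal, with blocks
\[
\Bu_k\Bu_k^H/\lambda_k,\qquad \theta_k(\BI-\Bu_k\Bu_k^H),\qquad \theta_k^2\lambda_k(\BI-\Bu_k\Bu_k^H).
\]
Hence $[\sP_j]_{2,2}=e$, $[\sV_j]_{2,k}=\delta_k+\BO(M^{-1})$, and $[\sF_j]_{k,k}=\theta_k\delta_k\lambda_k+\BO(M^{-1})$. So $\cT_1(\BX)$ is block diagonal, and its $k$th block is the identity times
\[
\nu+\frac{d_k}{1+e}+\theta_k\delta_kd_k\lambda_k+\BO(M^{-1})=\lambda_k+\BO(M^{-1}).
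\]
The equality uses \eqref{eq:iid}. Lemma~\ref{lem:mono} now gives $\widehat\gamma^{\rm lfoc}=(1+\BO(M^{-1}))\sum_k\|\Ba_{0k}\|^2/\lambda_k$. Thus $\overline\gamma^{\rm lfoc}=\sum_k\gamma_k+\BO(N^{-1})$, and Theorem~\ref{thm} applies.

For the zero subspace, the same computation is exact with $e=0$ and gives $\overline\La_1^{\,0}=\Th^{-1}$. So $\De_1=\diag(\delta_k)$ and $\gamma^{\rm lfoc}_{\rm fix}=\sum_k\delta_k$. Finally,
\begin{equation}\label{eq:gap}
\gamma_k-\delta_k=\frac{\delta_kd_ke}{\nu(1+e)+d_k}\asymp\frac{N_k}N\cdot\frac KN .
\end{equation}
Summing over $k$ proves the last claim. \qed

\subsection{Proof of Corollary \ref{cor:dual}}
Put $x=1/K$ and $y=1/n$. By \eqref{eq:iid}, $\sum_k\gamma_k=z(x,y)$, where $z$ is the positive root of
\[
z\Big(\nu+\frac{d}{1+yz}\Big)=g(x)(\nu+d),\qquad d=(1+xg(x))^{-2}.
\]
The left side has $z$-derivative at least $\nu$. So $z$ is smooth on $[0,1]^2$, with derivatives bounded in terms of $\kappa$. We have $z(x,0)=g(x)$ and $z(0,y)=g(y)$. The smooth function $z(x,y)-g(x+y-xy)$ therefore vanishes on both axes, and is $\BO(xy)$. Since $xy=1/N$ and $x+y-xy=(K+n-1)/N$, we obtain \eqref{eq:dual}. \qed

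\subsection{Proof of Corollary \ref{cor:worst}}
Put $x_k=N_k/N$ and $\omega=\sum_kx_k^2+K/N$. Then
\begin{equation}\label{eq:om}
\omega\ge\frac1K+\frac KN\ge\frac2{\sqrt N}.
\end{equation}
Equation \eqref{eq:g} gives $g'\asymp1$ and $g'(0)=g(0)^2/(1+\nu)$. Since $\sum_k\delta_k=\sum_kx_kg(x_k)$, \eqref{eq:gap} shows that $\sum_k\gamma_k-g(0)\asymp\omega$. Taylor expansion gives
\[
\sum_k\delta_k=g(0)+g'(0)\sum_kx_k^2+\BO(\omega^{3/2}),\qquad e=g(0)\frac KN+\BO(\omega^2),\qquad \sum_k(\gamma_k-\delta_k)=\frac{g(0)e}{1+\nu}+\BO(\omega^2).
\]
Here we used $\sum_kx_k^3\le\omega^{3/2}$ and $1/N\le\omega^2$. Consequently, $\E\gamma=g(0)+g'(0)\omega+\BO(\omega^{3/2})$.

A partition into $\lfloor\sqrt N\rfloor$ clusters whose sizes differ by at most one has $\omega=2N^{-1/2}+\BO(N^{-1})$. A minimizer therefore has $\omega\lesssim N^{-1/2}$. The expansion and \eqref{eq:om} then force $\omega=2N^{-1/2}+\BO(N^{-3/4})$. This gives the minimum value, and \eqref{eq:om} gives $K/\sqrt N\to1$. \qed

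\begin{thebibliography}{99}
\bibitem{ZZXSE} Z. Zhuang, X. Zhang, D. Xu, S. Song, and Y. C. Eldar, ``Decentralized MIMO systems with imperfect CSI using LMMSE receivers,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol. 19, no. 2, 2025; arXiv:2408.12811.
\bibitem{TH} D. N. C. Tse and S. V. Hanly, ``Linear multiuser receivers: Effective interference, effective bandwidth and user capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 2, 1999.
\bibitem{KKHN} A. Kammoun, M. Kharouf, W. Hachem, and J. Najim, ``A central limit theorem for the SINR at the LMMSE estimator output for large-dimensional signals,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 11, 2009.
\bibitem{WCDS} S. Wagner, R. Couillet, M. Debbah, and D. T. M. Slock, ``Large system analysis of linear precoding in correlated MISO broadcast channels under limited feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 7, 2012.
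\bibitem{HBD} J. Hoydis, S. ten Brink, and M. Debbah, ``Massive MIMO in the UL/DL of cellular networks: How many antennas do we need?'' \emph{IEEE J. Sel. Areas Commun.}, vol. 31, no. 2, 2013.
\bibitem{ZZXS} Z. Zhuang, X. Zhang, D. Xu, and S. Song, ``No eigenvalues outside the limiting support of generally correlated and noncentral sample covariance matrices,'' arXiv:2507.03356, 2025.
\bibitem{JLCS} C. Jeon, K. Li, J. R. Cavallaro, and C. Studer, ``Decentralized equalization with feedforward architectures for massive MU-MIMO,'' \emph{IEEE Trans. Signal Process.}, vol. 67, no. 17, 2019.
\bibitem{HMS} J. W. Helton, T. Mai, and R. Speicher, ``Applications of realizations (aka linearizations) to free probability,'' \emph{J. Funct. Anal.}, vol. 274, no. 1, 2018.
\bibitem{HKLNP} W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, ``A new approach for mutual information analysis of large dimensional multi-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 9, 2008.
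\bibitem{Yates} R. D. Yates, ``A framework for uplink power control in cellular radio systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 13, no. 7, 1995.
\bibitem{Louart} C. Louart, ``Resolvent convergence under heterogeneous second-moment profiles and quadratic-form control,'' arXiv:2109.02644 (earlier version with R. Couillet, 2021).
\bibitem{Meyers} N. G. Meyers, ``An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations,'' \emph{Ann. Scuola Norm. Sup. Pisa}, vol. 17, 1963.
\bibitem{Pisier} G. Pisier, ``Probabilistic methods in the geometry of Banach spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.
\bibitem{Vershynin} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{Janson} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge Univ. Press, 1997.
\end{thebibliography}
\end{document}
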